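\documentclass[aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\Oh}{\mathcal O}
\newcommand{\IPR}{\mathrm{IPR}}

\begin{document}
\title{Hidden Self-Duality and the Range of Validity of Dual-Space Invariance for Critical States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical states of quasiperiodic chains have been proposed to obey a dual-space invariance: if the Lyapunov exponents vanish in both position and momentum space, the inverse participation ratios (IPRs) of the two spaces should scale alike. Without an explicit duality, the evidence has been numerical. Here we prove an exact form of this invariance for every analytic potential at Diophantine frequency, provided that the vanishing momentum-space exponent is nondegenerate. At such an energy the position-space and momentum-space equations are mapped onto each other by an exponentially local transformation. For potentials with finitely many harmonics, this hidden self-duality exists at no other energy of the spectrum. It forces all generalized IPRs of corresponding solutions to agree up to constants on every long window, and it does the same for the position and momentum densities at every energy resolution. We also show that the Lyapunov criterion alone is insufficient. A Hermitian golden-mean chain with all Lyapunov exponents zero has a multifractal eigenstate whose dimension is arbitrarily close to 0 in position space and to 1 in momentum space.
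\end{abstract}
\maketitle

\section{Introduction}

Between extended and localized eigenstates lie critical ones, whose moments scale with anomalous powers of the system size~\cite{EM}. Quasiperiodic chains realize them in one dimension. The basic example is the Aubry-Andr\'e-Harper (AAH) model, which is its own Fourier transform at the critical coupling~\cite{AA}. An additional harmonic in the potential removes this symmetry, but the localization transition survives.

Liu and Xia proposed to locate critical states by the condition
\begin{equation}\label{LX}
\gamma=\gamma_m=0
\end{equation}
on the Lyapunov exponents in position and momentum space~\cite{LiuXia}. Liu then asserted that critical states also satisfy
\begin{equation}\label{claim}
\IPR\sim\IPR_m
\end{equation}
at the level of scaling, whether or not the model is self-dual, and tested this numerically in two models~\cite{Liu}. Liu and Gao have since shown that exponential localization cannot occur in both spaces, and have solved Eq.~(\ref{LX}) in further models~\cite{LiuGao}. These results do not relate the two IPRs. Unequal dimensions in different bases have been observed numerically in canonically rotated AAH models~\cite{Marra}.

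A second line of work concerns generalized dualities. Exact ones are known for specially designed chains~\cite{GPD}. Gon\c{c}alves \emph{et al.} argued from commensurate approximants that a hidden duality accompanies generic one-dimensional quasiperiodic transitions~\cite{Gon}. On the rigorous side, Avila's global theory~\cite{Avila} and its dual formulation~\cite{GJYZ} relate the Lyapunov exponents of the two spaces. Ge and Jitomirskaya analyzed the two-dimensional center of the dual transfer matrix when its smallest exponent is simple~\cite{GJ}. To our knowledge, the two equations have not been shown to be equivalent outside special models.

When does Eq.~(\ref{LX}) imply Eq.~(\ref{claim}), and why? We show that the deciding information for a hidden duality is the \emph{multiplicity} of the vanishing momentum-space exponent. If it is one, an exact hidden self-duality exists at the critical energy, and Eq.~(\ref{claim}) follows with bounded ratios for all moments. We also give a multifractal counterexample to the unrestricted claim. Table~\ref{tab} collects the results, all of which are analytical.

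\begin{table}[b]
\caption{Consequences of $\gamma=\gamma_m=0$ at Diophantine frequency.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Case & Local duality & IPR scaling\\ \hline
Analytic potential, simple & Exists & Equal\\
Finite harmonics, degenerate & Impossible & Undecided\\
Hopping with a zero & -- & Can differ\\
Unbounded potential & -- & Can differ
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Exact Analysis}

Let $\alpha$ be irrational and $\omega=e^{2\pi i\alpha}$. Define
\[
(U\psi)_n=\psi_{n+1},\qquad (Z\psi)_n=e^{i\theta}\omega^n\psi_n,
\]
so that $UZ=\omega ZU$. The Fourier transform to momentum space is the substitution $\hat U=Z$, $\hat Z=U^{-1}$. The two Hamiltonians are
\begin{equation}\label{H}
H=U+U^{-1}+v(Z),\quad \hat H=Z+Z^{-1}+v(U^{-1}),
\end{equation}
where $v(z)$ is real on $|z|=1$ and holomorphic nearby. Exchanging their roles covers a cosine potential with arbitrary exponentially decaying hopping.

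For real $E$, let $\gamma(\epsilon)$ be the Lyapunov exponent of
\[
T(z)=\begin{pmatrix}E-v(z)&-1\\1&0\end{pmatrix}
\]
over $z\mapsto\omega z$ on the circle $|z|=e^\epsilon$. Thus $\gamma=\gamma(0)$. We use three facts from Ref.~\cite{Avila}:
\begin{itemize}
\item $\gamma(\epsilon)$ is continuous in $E$ and $v$.
\item It is even, convex and piecewise linear, with integer slopes.
\item Where it is positive and locally affine, $T$ is uniformly hyperbolic.
\end{itemize}
Uniform hyperbolicity at $\epsilon=0$ places $E$ outside the spectrum~\cite{Johnson}.

If $v$ is a trigonometric polynomial of degree $r$, the equation $\hat H\phi=E\phi$ has exponents $\pm\gamma_m^{(i)}$ with $0\le\gamma_m=\gamma_m^{(1)}\le\dots\le\gamma_m^{(r)}$. Reference~\cite{GJYZ} proves that
\begin{equation}\label{Jensen}
\gamma(\epsilon)=\gamma+\sum_{i=1}^r\max\{0,|\epsilon|-\gamma_m^{(i)}\}.
\end{equation}

We call $E$ a \emph{simple critical energy of width} $h>0$ if $v$ is holomorphic for $|\ln|z||<h$ and
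\begin{equation}\label{S}
\gamma(\epsilon)=|\epsilon|\qquad(|\epsilon|<h).
\end{equation}
In Avila's language, $E$ is critical with acceleration one. For a trigonometric polynomial this is Eq.~(\ref{LX}) together with $\gamma_m^{(2)}\ge h$. The frequency enters only through
\[
\beta(\alpha)=\limsup_{j\to\infty}\,-j^{-1}\ln|\omega^j-1|,
\]
which vanishes for all Diophantine $\alpha$, including the golden mean.

Let $\A$ be the algebra of \emph{local operators} $\sum_{j,k}c_{jk}Z^kU^j$ whose coefficients decay exponentially in $|j|+|k|$. The hat is an automorphism of $\A$. A shift of the phase origin, $v(z)\to v(e^{i\theta_0}z)$, relabels $\theta$ in $H$ and changes $\hat H$ by a diagonal unitary.

\begin{theorem}[Hidden self-duality]\label{T1}
(a) Let $E$ be a simple critical energy of width $h>\beta(\alpha)$. After a shift of the phase origin, there are $B,\tilde B,X,\tilde X,Y,\tilde Y\in\A$ such that
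\begin{equation}\label{dual}
\begin{aligned}
(\hat H-E)B&=X(H-E),\\
(H-E)\tilde B&=\tilde X(\hat H-E),\\
\tilde BB&=1+Y(H-E),\\
B\tilde B&=1+\tilde Y(\hat H-E).
\end{aligned}
\end{equation}
(b) Conversely, let $v$ be a nonconstant trigonometric polynomial and let $E$ lie in the spectrum. If Eq.~(\ref{dual}) has a solution in $\A$, then $E$ is a simple critical energy.
\end{theorem}

The proof is in Appendix~\ref{A}. It identifies the critical equation with either a critical AAH equation or a square network with fourfold rotation symmetry. In both, the Fourier transform is a manifest symmetry. No smallness, evenness or special form of $v$ is assumed.

In the next two theorems we assume the hypothesis of Theorem~\ref{T1}(a) and use its phase origin. For a window $I$ of consecutive sites, put
\[
\IPR^{(q)}_I(\psi)=\frac{\sum_{n\in I}|\psi_n|^{2q}}{\left(\sum_{n\in I}|\psi_n|^2\right)^q}.
\]
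The usual IPR has $q=2$. A sequence is \emph{subexponential} if it is $O(e^{\kappa|n|})$ for every $\kappa>0$.

\begin{theorem}[Wave functions]\label{T2}
For every $\theta$, the map $\psi\mapsto\phi=B\psi$ is a bijection from the solutions of $H\psi=E\psi$ onto the subexponential solutions of $\hat H\phi=E\phi$. There is an $L_0$ such that, for each $q>0$ and every nonzero solution,
\begin{equation}\label{IPR}
C_q^{-1}\le\frac{\IPR^{(q)}_I(\psi)}{\IPR^{(q)}_I(\phi)}\le C_q\qquad(|I|\ge L_0).
\end{equation}
The constant does not depend on $\theta$, $\psi$ or $I$. The same comparison holds for the largest normalized probability in $I$.
\end{theorem}

Hence the generalized dimensions $D_q$ and the minimal scaling index $\Gamma_{\min}=D_\infty$ coincide in the two spaces. This holds along any sequence of growing windows, for upper and lower limits alike.

Theorem~\ref{T2} compares solutions of two equations. One can also compare the position and momentum distributions of a single mixed state. At energy resolution $\eta$, define
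\[
\rho_\eta(n)=\langle n|\frac{\eta}{(H-E)^2+\eta^2}|n\rangle,
\]
and define $\hat\rho_\eta(n)$ in the same way from $\hat H$. Up to a factor $\pi$, the first is the local density of states. The second is the phase-averaged spectral function of $H$ at momentum $\theta+2\pi\alpha n$.

\begin{theorem}[Densities]\label{T3}
There are $C,\kappa>0$ such that, for all $\theta$, $n$ and $0<\eta\le1$,
\begin{equation}\label{LDOS}
\hat\rho_\eta(n)\le C\sum_je^{-\kappa|j|}\rho_\eta(n+j),
\end{equation}
and likewise with $\rho$ and $\hat\rho$ exchanged. For each $q>0$, the ratio of $\int\rho_\eta(0)^q d\theta$ to $\int\hat\rho_\eta(0)^q d\theta$ therefore stays between two positive constants.

Equation~(\ref{LDOS}) also holds on a periodic ring of $L$ sites, with $\theta=0$ and $\alpha$ replaced by a reduced fraction $p/L$, whenever $|\alpha-p/L|\le\eta\le1$. There $\sum_n\rho_\eta(n)^q$ and $\sum_n\hat\rho_\eta(n)^q$ are comparable, uniformly in $L$ and $\eta$.
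\end{theorem}

On a ring, $\hat H$ is exactly the discrete Fourier transform of $H$, and the two sums are equal for $q=1$. For Fibonacci rings the theorem thus gives Eq.~(\ref{claim}) for the energy-filtered state at every resolution down to $L^{-2}$. Both theorems are proved in Appendix~\ref{B}.

\section{Analytical verification}

\subsection{Generalized Aubry-Andr\'e-Harper models}

Take two harmonics with arbitrary complex amplitudes,
\[
v(z)=v_1z+v_2z^2+\bar v_1z^{-1}+\bar v_2z^{-2},\qquad 0<|v_2|<1.
\]
For real amplitudes, $\hat H$ is the AAH model with next-nearest-neighbor hopping, a principal example of Ref.~\cite{Gon}. At large $\epsilon$ the top harmonic dominates and $\gamma(\epsilon)=2\epsilon+\ln|v_2|$. Equation~(\ref{Jensen}) then gives
\[
\gamma_m^{(1)}+\gamma_m^{(2)}=\gamma-\ln|v_2|.
\]
So \emph{every} energy obeying Eq.~(\ref{LX}) is simple, with width $\ln(1/|v_2|)$. Theorems~\ref{T1}--\ref{T3} apply to all of them when $\beta(\alpha)<\ln(1/|v_2|)$.

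Simple critical energies also occur under any weak perturbation $v=\lambda(z+z^{-1})+\delta w(z)$, where $w$ is a real trigonometric polynomial. Fix $h\ge1$ and let $\lambda\in[1/2,2]$. At $\delta=0$, energies in the spectrum have $\gamma(\epsilon)=\max\{0,\ln\lambda+|\epsilon|\}$~\cite{Avila}. For small $\delta$, continuity gives $\gamma(h+1)-\gamma(h)<2$, so the slope on $[0,h]$ is $0$ or $1$. A positive plateau at $\epsilon=0$ is impossible in the spectrum. Hence
\[
\gamma(\epsilon)=\max\{0,\ell+|\epsilon|\}\qquad(|\epsilon|\le h),
\]
where $\ell=\gamma(h)-h$ is continuous and close to $\ln\lambda$. All critical energies are therefore simple. They exist, because $\ell$ changes sign along the ground-state energy as $\lambda$ runs from $1/2$ to $2$.

\subsection{Quasiperiodic nonlinear eigenproblem}

The non-self-dual test of Ref.~\cite{Liu} uses the unbounded potential in
\[
\psi_{n+1}+\psi_{n-1}+iV\tan(2\pi\alpha n)\psi_n=E\psi_n.
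\]
Here Eq.~(\ref{LX}) holds for $|E|\le2-V$~\cite{LiuXia}. Substitution shows that $\psi_n=e^{ikn}\cos(2\pi\alpha n)$ is a solution when
\[
V=2\sin k\,\sin2\pi\alpha,\qquad E=2\cos k\,\cos2\pi\alpha .
\]
Since $E\pm V=2\cos(k\mp2\pi\alpha)$, this energy obeys Eq.~(\ref{LX}). Yet the state consists of two plane waves. Its IPR on $L$ sites is of order $1/L$, while its momentum weight sits on two points. Such a state exists for each $0<V\le2|\sin2\pi\alpha|$, which at the golden mean includes $V=1$.

\subsection{A chiral chain with unequal dimensions}

The previous state is extended, so Eq.~(\ref{claim}) might still hold for all states that are actually multifractal. The next example shows that it does not. Take $\alpha=(\sqrt5-1)/2$, an integer $s\ge1$, and the Hermitian nearest-neighbor chain
\begin{equation}\label{chiral}
\mathcal H=\begin{pmatrix}0&\mathcal D^\dagger\\ \mathcal D&0\end{pmatrix},\qquad \mathcal D=t(Z)-U^{-1},
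\end{equation}
with $t(z)=(2-z-z^{-1})^s$. Set $\theta=0$. Keep sites $0,\dots,L-1$ of the first sublattice and $1,\dots,L-1$ of the second, where $L$ is a Fibonacci number. This open chain has a unique zero mode, which lives on the first sublattice:
\begin{equation}\label{zero}
\psi_n=P_n^{-2s},\qquad P_n=\prod_{j=1}^n|2\sin\pi j\alpha|.
\end{equation}
Sine products of this kind also describe the zero-energy Hofstadter problem~\cite{Koch}. Let $\IPR_m$ be the IPR of the $L$-point discrete Fourier transform of $\psi$.

\begin{theorem}[Counterexample]\label{T4}
At $E=0$, all Lyapunov exponents of Eq.~(\ref{chiral}) vanish in both spaces. For each $0<\delta<1/2$ there are $s$ and $\delta'>0$ such that, for all large Fibonacci $L$,
\begin{equation}
L^{-\delta}\le\IPR\le L^{-\delta'},\qquad \IPR_m\le L^{-1+\delta}.
\end{equation}
The state is multifractal in position space: $\delta'\le\Gamma_{\min}\le\delta$, whereas $D_q\to1$ as $q\to0$.
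\end{theorem}

Bounds on exponents here refer to both upper and lower limits in $L$. The proof is in Appendix~\ref{C}. The state meets both definitions of criticality used in Ref.~\cite{Liu}, namely Eq.~(\ref{LX}) and $0<\Gamma_{\min}<1$. Nevertheless $D_2\le\delta$ in position space and $D_2\ge1-\delta$ in momentum space.

\section{Experimental feasibility}

Theorem~\ref{T3} does not require the preparation of a single eigenstate. Site-resolved spectroscopy with Lorentzian linewidth $\eta$ probes $\rho_\eta$, and momentum-resolved spectroscopy probes $\hat\rho_\eta$. At a mobility edge of the two-harmonic chain, the ratio of their second moments must remain bounded above and below as $\eta$ decreases. The constants depend on the model, so a test should vary $\eta$ rather than compare values at one resolution.

\section{Summary and outlook}

At a simple critical energy, an analytic quasiperiodic chain is exactly equivalent to its Fourier transform through a local map. This establishes the hidden duality proposed in Ref.~\cite{Gon} at the critical point itself, for the class (\ref{H}). It also proves dual-space invariance of all moments for solutions and for energy-resolved densities. The chiral chain shows that vanishing Lyapunov exponents alone do not imply this invariance.

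Several questions remain open. We have not proved Eq.~(\ref{claim}) for individual eigenvectors of finite rings, whose energies generally miss the critical value. Our theorems equate the exponents of the two spaces without computing them. Finally, Theorem~\ref{T1}(b) excludes a local duality at degenerate critical energies, but it does not decide whether their exponents differ.

\appendix
\section{Construction of the hidden self-duality}\label{A}

Gluing a $q$-difference equation to its behavior at $0$ and $\infty$ goes back to Birkhoff~\cite{Birkhoff}. Rains treats Fourier transforms as symmetries of spaces of difference equations~\cite{Rains}. Both ideas motivate the following argument.

\subsection*{1. Asymptotic frames}

By Eq.~(\ref{S}), $T$ is uniformly hyperbolic on each circle in $1<|z|<e^h$. Its unstable and stable directions are holomorphic there~\cite{Avila}. Line bundles on an annulus are trivial, so there are holomorphic columns $u_\pm$ with $\det(u_+,u_-)=1$ and
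\[
T(z)u_\pm(z)=\mu(z)^{\pm1}u_\pm(\omega z).
\]
The mean of $\ln|\mu|$ on $|z|=e^\epsilon$ is $\gamma(\epsilon)=\epsilon$. Hence
\[
\mu=\zeta z\exp\sum_{j\ne0}g_jz^j,\qquad|\zeta|=1.
\]
The series $\chi=\sum_{j>0}g_jz^j/(\omega^j-1)$ converges for $|z|<e^{h'}$, where $h'=h-\beta(\alpha)>0$. Replacing $u_\pm$ by $e^{\pm\chi}u_\pm$ removes all $g_j$ with $j>0$. Then $\mu$ is holomorphic and nonzero on all of $|z|>1$. Shift the phase origin so that $\zeta=-1$.

Write $f^*(z)=\overline{f(1/\bar z)}$, so that $T^*=T$. Put
\[
w_1=u_+,\quad w_2=zu_-,\quad w_3=w_2^*,\quad w_4=w_1^*.
\]
The first two live on $1<|z|<e^{h'}$ and the last two on $e^{-h'}<|z|<1$. They satisfy $T(z)w_i(z)=\mu_i(z)w_i(\omega z)$, with
\begin{equation}\label{mu}
\begin{aligned}
\mu_1&\simeq-z,&\mu_2&\simeq-(\omega z)^{-1}&&(z\to\infty),\\
\mu_3&\simeq-\omega z,&\mu_4&\simeq-z^{-1}&&(z\to0).
\end{aligned}
\end{equation}
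Also $\det(w_1,w_2)=z$ and $\det(w_3,w_4)=-z^{-1}$.

\subsection*{2. The equation as a module}

Let $\Oh$ be the ring of holomorphic functions on $|\ln|z||<h'$. Let $\A_0\subset\A$ consist of the finite sums $\sum_ja_j(Z)U^j$ with $a_j\in\Oh$. It acts on the space $M=\Oh^2$ of row vectors by
\[
(Zf)(z)=zf(z),\qquad(Uf)(z)=f(\omega z)T(z).
\]
The row $e_0=(1,0)$ satisfies $U^{-1}e_0=(0,1)$ and $(H-E)e_0=0$. The quotient $\A_0/\A_0(H-E)$ is spanned over $\Oh$ by $1$ and $U^{-1}$, and these map to a basis of $M$. Therefore
\begin{equation}\label{M}
M\cong\A_0/\A_0(H-E).
\end{equation}
For $f\in M$, the scalar functions $f_i=fw_i$ obey
\begin{equation}\label{comp}
(Uf)_i(z)=\mu_i(z)f_i(\omega z).
\end{equation}
Two rows are called \emph{parallel} if their determinant vanishes identically.

\begin{lemma}\label{L1}
(i) No nonzero $f\in M$ is parallel to $Uf$. (ii) If $f\neq0$ and $U$ preserves $\Oh f+\Oh g$, then $f,g$ is an $\Oh$-basis of $M$.
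\end{lemma}

\begin{proof}
(i) Suppose that $f$ is parallel to $Uf$. Dividing out the common zeros of its entries gives a nowhere vanishing row $g=(g',g'')$ with $Ug=\nu g$, where $\nu\in\Oh$ has no zeros. One of $g_1,g_2$ is not identically zero. Average the logarithm of the modulus in Eq.~(\ref{comp}) over circles for that component. This shows that $\nu$ has winding number $\pm1$.

On $|z|=1$ the matrix $T$ is real with determinant one. Thus $J=\mathrm{Im}(g'\overline{g''})$ satisfies $J(\omega z)=|\nu(z)|^2J(z)$, and it vanishes either nowhere or everywhere.

If $J$ vanishes nowhere, $g'$ and $g''$ have no zeros on the circle and have equal winding numbers. Then $\nu=-g'(\omega z)/g''(z)$ has winding number zero. If $J\equiv0$, then $g$ is pointwise a phase times a real vector. So $S=g'^2+g''^2$ has no zeros on the circle, and $\nu^2$ has the argument of $S(\omega z)/S(z)$. The winding number is again zero. Both cases are contradictions.

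(ii) By (i), $W=\det(f,g)$ is not identically zero. By invariance, $W(\omega z)=\det(Uf,Ug)$ is a holomorphic multiple of $W(z)$. One zero of $W$ would thus produce a dense set of zeros on a circle. So $W$ has no zeros.
\end{proof}

\subsection*{3. Orders at zero and infinity}

For $d\in\mathbb Z^4$, let $M(d)$ be the space of $f\in M$ with two properties:
\begin{itemize}
\item $f_1,f_2$ extend holomorphically to $|z|>1$, with $f_i=O(z^{d_i})$ at $\infty$.
\item $f_3,f_4$ extend holomorphically to $0<|z|<1$, with $f_i=O(z^{-d_i})$ at $0$.
\end{itemize}
Let $\ell_i(f)$ be the coefficient of the indicated power. It vanishes exactly when $d_i$ can be lowered by one.

These conditions describe the sections of a rank-two holomorphic bundle on the Riemann sphere. By the determinants of the frames, sections of its determinant bundle have poles of order at most $d_1+d_2-1$ at $\infty$ and $d_3+d_4-1$ at $0$. Its degree is therefore $\sum_id_i-2$. The Riemann--Roch theorem gives
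\begin{equation}\label{RR}
\sum_id_i\le\dim_{\mathbb C}M(d)<\infty .
\end{equation}

Take indices modulo $4$ and set
\[
(W_1,W_2,W_3,W_4)=(Z,U^{-1},Z^{-1},U).
\]
Then $\hat W_i=W_{i+1}$ and $W_{i+2}=W_i^{-1}$. By Eqs.~(\ref{mu}) and (\ref{comp}), $W_i$ raises $d_i$ and $d_{i+1}$ by one and lowers the other two entries by one. The operators $Z^{\pm1}$ preserve the leading coefficients. For $f\in M(d)$, the coefficients raised by $U^{\pm1}$ are
\begin{equation}\label{lead}
\begin{aligned}
\ell_1(Uf)&=-\omega^{d_1}\ell_1(f),\\
\ell_4(Uf)&=-\omega^{-d_4}\ell_4(f),\\
\ell_2(U^{-1}f)&=-\omega^{-d_2}\ell_2(f),\\
\ell_3(U^{-1}f)&=-\omega^{d_3}\ell_3(f).
\end{aligned}
\end{equation}

\subsection*{4. Two self-dual forms}

\emph{Case 1: $M(d)\ne0$ for $d=(-j,0,j,0)$, with $j=0$ or $j=1$.} Put
\[
K=\omega^jU+U^{-1}+Z+\omega^jZ^{-1}.
\]
It maps $M(d)$ into $M(d+(1,1,1,1))$. By Eq.~(\ref{lead}), the two contributions to each of the four leading coefficients cancel. So $K$ preserves the finite-dimensional space $M(d)$ and has an eigenvector, $Ke=E'e$.

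The $\Oh$-span of $e$ and $U^{-1}e$ is invariant under $U$, so they form a basis by Lemma~\ref{L1}. As in Eq.~(\ref{M}),
\begin{equation}\label{form1}
M\cong\A_0/\A_0(K-E').
\end{equation}
This is a critical AAH equation, and $\hat K=U^jKU^{-j}$.

\emph{Case 2: both spaces vanish.} Let $\delta_i$ be the unit vectors of $\mathbb Z^4$. By Eq.~(\ref{RR}) and $M(0)=0$, there is a unique $e_i\in M(\delta_i)$ with $\ell_i(e_i)=1$. Every $f\in M(\delta_i+\delta_{i+1})$ equals $\ell_i(f)e_i+\ell_{i+1}(f)e_{i+1}$, because the difference lies in $M(0)$.

Define the order-zero coefficients
\[
a_i=\ell_i(e_{i+1}),\quad b_i=\ell_i(e_{i+2}),\quad c_i=\ell_i(e_{i+3}).
\]
Both $W_ie_{i+2}$ and $W_ie_{i+3}$ lie in $M(\delta_i+\delta_{i+1})$. Equation~(\ref{lead}) gives
\begin{equation}\label{net}
\begin{gathered}
(W_ie_{i+2},W_ie_{i+3})=(e_i,e_{i+1})N_i,\\
N_i=(-1)^{i+1}\begin{pmatrix}b_i&c_i\\a_{i+1}&b_{i+1}\end{pmatrix}.
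\end{gathered}
\end{equation}
Since $W_{i+2}=W_i^{-1}$, we have $N_{i+2}=N_i^{-1}$. With $\Delta_i=\det N_i$, this reads
\[
\begin{aligned}
b_{i+2}&=b_{i+1}/\Delta_i,& b_{i+3}&=b_i/\Delta_i,\\
c_{i+2}&=-c_i/\Delta_i,& a_{i+3}&=-a_{i+1}/\Delta_i .
\end{aligned}
\]
If $b_1$ vanished, $e_3$ would lie in $M(-1,0,1,0)=0$. Hence all $b_i$ are nonzero, and $b_1b_3=b_2b_4$.

Rescaling $e_i\to\xi_ie_i$ keeps the form of Eq.~(\ref{net}) and multiplies the coefficient $\ell_i(e_k)$ by $\xi_k/\xi_i$. Choose $\xi_3/\xi_1$ and $\xi_4/\xi_2$ so that $b_1=b_3=b$ and $b_2=b_4=-b$. Then $\Delta_i=-1$, $a_{i+2}=a_i$ and $c_{i+2}=c_i$. Consequently
\[
\begin{gathered}
N_1=N_3=\begin{pmatrix}b&c_1\\a_2&-b\end{pmatrix},\\
N_2=N_4=\begin{pmatrix}b&-c_2\\-a_1&-b\end{pmatrix},
\end{gathered}
\]
with $c_1a_2=c_2a_1=1-b^2$.

If $a_1=c_1=0$, Eq.~(\ref{net}) gives $Ze_4=-be_2$ and $Ue_2=be_4$, so $Ue_4$ is parallel to $e_4$. If $a_2=c_2=0$, it gives $Ue_3=-Ze_3$. Lemma~\ref{L1} excludes both. Thus $(a_1,c_1)$ and $(a_2,c_2)$ are nonzero and proportional, say $(a_2,c_2)=-\xi^2(a_1,c_1)$. Multiplying $e_2$ and $e_4$ by $\xi$ makes all four matrices equal:
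\begin{equation}\label{form2}
\begin{gathered}
(W_ie_{i+2},W_ie_{i+3})=(e_i,e_{i+1})N,\\
N=\begin{pmatrix}b&c\\a&-b\end{pmatrix},\quad N^2=1,\quad b\ne0 .
\end{gathered}
\end{equation}
These relations have the geometry of a Chalker--Coddington network~\cite{CC} in a uniform flux. They are invariant under $W_i\to W_{i+1}$ combined with the relabeling $e_i\to e_{i+1}$.

It remains to check that no relations are missing. Let $M'$ be the $\A_0$-module defined by four generators and Eq.~(\ref{form2}). The relations for $i=1$ are
\[
Ze_3=be_1+ae_2,\qquad Ze_4=ce_1-be_2.
\]
Since $b\neq0$, the pairs $(e_1,e_2)$, $(e_2,e_3)$ and $(e_4,e_1)$ have the same $\Oh$-span, which contains all four generators. The relations for $i=4$ and $i=2$ show that this span is invariant under $U$ and $U^{-1}$. So $e_1,e_2$ span $M'$ over $\Oh$. Their images form a basis of $M$ by Lemma~\ref{L1}. Hence $M'\cong M$.

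\subsection*{5. Proof of Theorem~\ref{T1}}

(a) Extend scalars from $\A_0$ to $\A$. The module $\A/\A(H-E)$ then has the presentation in Eq.~(\ref{form1}) or Eq.~(\ref{form2}), now over $\A$. Applying the hat, $\A/\A(\hat H-E)$ has the Fourier-transformed presentation. In each case the transformed presentation is equivalent to the original one. Therefore
\[
\A/\A(\hat H-E)\cong\A/\A(H-E).
\]
Let $B$ represent the image of $1$ under this isomorphism, and let $\tilde B$ represent the image of $1$ under its inverse. The first two identities of Eq.~(\ref{dual}) say that the two maps are well defined. The last two say that they are mutually inverse.

(b) Local operators preserve subexponential sequences. By Eq.~(\ref{dual}), the two equations have equally many independent subexponential solutions at every $\theta$. For almost every $\theta$, Oseledets' theorem counts them. For $H$ the number is $2$ if $\gamma=0$ and $0$ otherwise. For $\hat H$ it is twice the number of vanishing $\gamma_m^{(i)}$.

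So either $\gamma=0$ and exactly one $\gamma_m^{(i)}$ vanishes, or $\gamma>0$ and none does. In the second case, Eq.~(\ref{Jensen}) makes $\gamma(\epsilon)$ a positive constant near zero, and $E$ is outside the spectrum. In the first case it gives Eq.~(\ref{S}). \qed

\section{From the duality to participation ratios}\label{B}

Each operator in Eq.~(\ref{dual}) obeys, for some $\kappa>0$ and uniformly in $\theta$,
\begin{equation}\label{loc}
|(B\psi)_n|\le C\sum_je^{-\kappa|j|}|\psi_{n+j}|.
\end{equation}

\subsection*{1. Proof of Theorem~\ref{T2}}

Let $\Psi_n=(\psi_n,\psi_{n-1})$ for a solution $\psi$. Since $\gamma=0$, unique ergodicity~\cite{Furman} gives
\[
\|\Psi_{n+j}\|\le C_{\kappa'}e^{\kappa'|j|}\|\Psi_n\|
\]
for every $\kappa'>0$, uniformly in $\theta$ and $n$. All solutions are thus subexponential, and Eq.~(\ref{dual}) gives the bijection. Taking $\kappa'=\kappa/2$ in Eq.~(\ref{loc}) yields
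\begin{equation}\label{up}
|\phi_n|\le C\|\Psi_n\|.
\end{equation}

Conversely, $\psi=\tilde B\phi$ gives $\|\Psi_n\|\le C\sum_je^{-\kappa|j|}|\phi_{n+j}|$. By Eq.~(\ref{up}) and the growth bound, the terms with $|j|>R$ contribute at most $\frac12\|\Psi_n\|$ for a fixed large $R$. Hence
\begin{equation}\label{down}
\|\Psi_n\|\le C\sum_{|j|\le R}|\phi_{n+j}|.
\end{equation}

Let $|I|\ge2R+2$ and raise both inequalities to the power $2q$. Sum Eq.~(\ref{up}) over $I$, and sum Eq.~(\ref{down}) over the sites at distance at least $R$ from the ends of $I$. The boundedly many values of $\psi$ near the ends are controlled by adjacent interior values through the recursion. So $\sum_I|\psi_n|^{2q}$ and $\sum_I|\phi_n|^{2q}$ are comparable, and so are the maxima. Dividing by the case $q=1$, raised to the appropriate power, proves the theorem. \qed

\subsection*{2. Proof of Theorem~\ref{T3}}

Put $Q(u)=\|(H-E)u\|^2+\eta^2\|u\|^2$, and define $\hat Q$ from $\hat H$. The variational formula for the inverse of a positive operator gives
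\[
\rho_\eta(n)=\eta\sup_{u\ne0}\frac{|u_n|^2}{Q(u)}.
\]
In particular $\rho_\eta(n)\ge\eta/C$ for $\eta\le1$.

Given $w\in\ell^2$, set $u=\tilde Bw$. Equation~(\ref{dual}) implies $Q(u)\le C\hat Q(w)$ and $w=Bu-\tilde Y(\hat H-E)w$. Therefore
\[
|w_n|\le C\hat Q(w)^{1/2}\Big[1+\sum_je^{-\kappa|j|}\Big(\frac{\rho_\eta(n+j)}{\eta}\Big)^{1/2}\Big].
\]
The lower bound on $\rho_\eta$ absorbs the term $1$. Square, apply the Cauchy--Schwarz inequality and take the supremum over $w$. This proves Eq.~(\ref{LDOS}), and the reverse inequality is symmetric.

A shift of site is a shift of $\theta$. The moment bounds thus follow from Minkowski's inequality for $q\ge1$ and from subadditivity of $x^q$ for $q<1$.

On the ring, substitute the $L\times L$ matrices $U,Z$ into the ordered series for each local operator. Reordering $U^jZ^k$ now produces a phase that differs from $\omega^{jk}$ by at most $2\pi|jk||\alpha-p/L|$. By exponential decay of the coefficients, Eq.~(\ref{dual}) holds up to errors of norm $C|\alpha-p/L|\le C\eta$. Acting on $w$, they are at most $C\hat Q(w)^{1/2}$, so the same proof applies. \qed

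\section{The chiral chain}\label{C}

\subsection*{1. Size of the sine product}

Let $F_k$ be the Fibonacci numbers. We use Theorem~1 and Proposition~1 of Ref.~\cite{ATZ}: the products
\[
\prod_{j=1}^{F_k}2\left|\sin\pi\left(j\alpha+(-1)^{k+1}\varepsilon/F_k\right)\right|
\]
converge uniformly on $-0.2\le\varepsilon\le0.3$ to a continuous function larger than $1.01$.

Write $n$ as a sum of $\#(n)$ nonconsecutive Fibonacci numbers $F_k$ with $k\ge2$. As in Ref.~\cite{ATZ}, split $P_n$ into the corresponding blocks, longest first. Since $F_k\alpha=F_{k-1}+(-1)^{k+1}\alpha^k$, the block of length $F_k$ has the form above, with
\[
-\alpha^2\le\frac{\varepsilon}{F_k\alpha^k}\le\alpha .
\]
As $F_k\alpha^k\to1/\sqrt5$, these values lie in $[-0.2,0.3]$ for large $k$.

The finitely many shorter blocks are bounded above and away from zero. Indeed, their shift is at most $\alpha^{k+1}$, while $j\alpha$ stays at distance at least $\alpha^k$ from the integers for $1\le j\le F_k$. With $a=1.01$ and some finite $A>a$, we obtain
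\begin{equation}\label{sud}
C^{-1}a^{\#(n)}\le P_n\le CA^{\#(n)}.
\end{equation}

\subsection*{2. Participation ratios}

For $0<y\le1$, the sum $S_k=\sum_{n<F_k}y^{\#(n)}$ satisfies $S_k=S_{k-1}+yS_{k-2}$. For $L=F_k$ it is therefore comparable to $L^{\sigma(y)}$, where
\[
\sigma(y)=\frac{\ln[(1+\sqrt{1+4y})/2]}{\ln[(1+\sqrt5)/2]}.
\]
This function is positive, tends to $0$ as $y\to0$, and equals $1$ at $y=1$. Equations~(\ref{zero}) and (\ref{sud}) give $1\le\max_n\psi_n\le C$ and, for $x>0$,
\[
C^{-1}L^{\sigma(A^{-2sx})}\le\sum_{n<L}\psi_n^x\le CL^{\sigma(a^{-2sx})}.
\]
Hence
\[
C^{-1}L^{-2\sigma(a^{-4s})}\le\IPR\le CL^{-\sigma(A^{-4s})},
\]
and $\sigma(A^{-4s})\le\Gamma_{\min}\le\sigma(a^{-4s})$.

The quantity $\IPR_m$ is at most the largest normalized momentum probability. So
\[
\IPR_m\le\frac{(\sum_n\psi_n)^2}{L\sum_n\psi_n^2}\le CL^{-1+2\sigma(a^{-2s})}.
\]
Choose $s$ with $2\sigma(a^{-2s})<\delta$, and then choose $0<\delta'<\sigma(A^{-4s})$.

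Finally, $\sum_n\psi_n^2\le CL$ gives $(1-q)D_q\ge\sigma(A^{-4sq})-q$ for $0<q<1$. The right side tends to $1$ as $q\to0$, and $D_q\le1$.

\subsection*{3. Lyapunov exponents}

At $E=0$ the sublattices decouple. In position space each obeys a first-order recursion, whose exponent is plus or minus the mean of $\ln t$ on the unit circle. This mean is zero.

In momentum space the two equations are
\begin{equation}\label{mom}
[t(U)\phi]_m=w\,\omega^{-m}\phi_m,\qquad|w|=1,
\end{equation}
and its complex conjugate. The recursion has order $2s$, and its transfer matrix has determinant of modulus one.

First let $0<|w|<1$ and consider
\[
\phi_m(x)=\sum_{j\ge0}\frac{w^j(e^{ix}\omega^{-j})^m}{\prod_{l=1}^jt(e^{ix}\omega^{-l})}
\]
as a formal Taylor series in $x$. At $x=0$ the denominator is $P_j^{2s}$, which is bounded below by Eq.~(\ref{sud}). Its logarithmic derivatives grow at most polynomially in $j$, because $|1-\omega^l|\ge1/(Cl)$. So the sum over $j$ converges for each Taylor coefficient. Telescoping gives
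\[
[t(U)\phi]_m-w\omega^{-m}\phi_m=t(e^{ix})e^{imx}=O(x^{2s}).
\]
The derivatives at $x=0$ of orders $k=0,\dots,2s-1$ therefore solve the recursion. As $|m|\to\infty$ they have the form
\[
(im)^k\Phi(w\omega^{-m})+O(|m|^{k-1}),\quad\Phi(y)=\sum_{j\ge0}y^jP_j^{-2s}.
\]
The function $\Phi$ does not vanish identically on any circle inside the unit disk. These $2s$ solutions thus have distinct polynomial growth rates and form a basis.

It follows that the top Lyapunov exponent is zero for $|w|<1$. It is a finite convex function of $\ln|w|$, hence continuous, so it also vanishes at $|w|=1$. The exponents sum to zero, and so all of them vanish. This completes the proof of Theorem~\ref{T4}. \qed

\end{document}
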